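\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title{Cubic Lehman matrices and critical cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boros, Gurvich and Hougardy conjectured that their recursion produces every partitionable graph with clique number $3$. We disprove this with a graph on $40$ vertices, and give counterexamples for every stability number $\alpha\geq 91$. We also construct cubic Lehman matrices with $k=1$ that come from neither of the two constructions of Mayhew, Pivotto and Royle.
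\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A graph is {\em $(\alpha,\omega)$-partitionable}, where $\alpha,\omega\geq 2$, if it has $\alpha\omega+1$ vertices and if, after any one vertex is deleted, the others can be partitioned into $\alpha$ cliques of size $\omega$, and also into $\omega$ stable sets of size $\alpha$. Its clique number is then $\omega$ and its stability number is $\alpha$ \cite{BHT}. By the work of Lov\'asz \cite{Lo} and Padberg \cite{P}, every minimal imperfect graph is partitionable. Chv\'atal, Graham, Perold and Whitesides \cite{CGPW} observed that these graphs correspond to the factorizations of $J-I$ into two square $0,1$-matrices, where $J$ is the all-ones matrix. The strong perfect graph theorem \cite{CRST} was proved without classifying them. For $\omega=2$ they are odd cycles, so the first case of interest is $\omega=3$.

Boros, Gurvich and Hougardy \cite{BGH}, extending a construction of \cite{CGPW}, gave a recursion that increases $\alpha$ by one and preserves $\omega$. Each graph that it generates has a {\em critical clique}, that is, an $\omega$-clique meeting only $2\omega-2$ other $\omega$-cliques; such cliques had been studied by Seb\H{o} \cite{S}. The recursion misses some graphs with $\omega=4$. However, on the basis of computations for small $\alpha$, its authors conjectured that it generates all partitionable graphs with $\omega=3$. Mayhew, Pivotto and Royle \cite{MPR} later rediscovered this case of the recursion, as the insertion of a ladder with three rungs into a cubic bipartite graph, and their enumeration agrees with that of \cite{BGH} where the two overlap.

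We show that the conjecture is false. For each $\alpha\equiv 13 \pmod{20}$ we construct an $(\alpha,3)$-partitionable graph such that neither the graph nor its complement has a critical clique (Theorem \ref{main}). The smallest one has $40$ vertices, and is displayed in Section \ref{example}.

The construction starts from the circulant matrix with three consecutive ones in each row. We insert many ladders, in such a way that each one destroys a rung of the preceding one. If this were done one step at a time, the last ladder would survive. We therefore arrange the insertions in closed cycles, so that none is last. The recursion no longer guarantees that the result is partitionable, and we prove this by computing the inverse matrix. The computation is short, because certain alternating sums of a few rows are differences of two vectors of the canonical basis.

In the second part we glue such matrices together, by the operation known for snarks as the dot product of Isaacs \cite{I}. This gives counterexamples for all $\alpha\geq 91$ (Theorem \ref{all}).

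In Section \ref{positive} we turn to the factorizations of $J+I$, which occur in Lehman's theorem on minimally nonideal matrices \cite{Le}. In the cubic case, Mayhew, Pivotto and Royle found that two constructions, ladder insertion and biclique expansion, account for all known examples, including all $908$ of order at most $20$. We give infinitely many that are the result of neither construction, the first of order $26$ (Theorem \ref{plus}).

\medskip

\noindent
{\bf Convention}: We identify a subset of a finite set with the formal sum of its elements, and so with its characteristic vector. The sum of all the elements is written $\one$; the underlying set will be clear from the context.

\part{Partitionable graphs with clique number three}

\section{Lehman matrices and partitionable graphs}\label{lehman}

A {\em system} of order $n$ consists of $n$ {\em points} and $n$ {\em blocks}, where each block is a set of three points and each point lies in three blocks. We also view it as a cubic bipartite graph, in which a block is joined to its points. A {\em square} is a $4$-cycle of this graph, that is, two points together with two blocks containing both. We call the system {\em sparse} if no point or block belongs to two squares.

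Let $\partial$ be the linear map that sends each block to the sum of its points; note that $\partial\one=3\cdot\one$. Let $k=\pm1$. We say that the system is a {\em Lehman system of sign $k$} if for each point $v$ there is a set $X(v)$ of blocks such that
\begin{equation}\label{def}
\partial X(v)=\one+kv.
\end{equation}
It is {\em negative} if $k=-1$, and {\em positive} if $k=1$. In the negative case, $X(v)$ is a partition of the points other than $v$.

Let $M$ be the matrix whose rows are the blocks, and $X$ the matrix whose rows are the $X(v)$. Then \eqref{def} reads $XM=J+kI$, so that $M$ is a {\em cubic Lehman matrix} in the sense of \cite{MPR}. The first two lemmas are known, see \cite{BR} and \cite{P,BHT,CGPW} respectively; we include their short proofs.

\begin{lemma}\label{dual}
In a Lehman system of sign $k$, the matrices $M$ and $X$ are invertible, and for each block $K$ one has
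$$\sum_{v\in K}X(v)=\one+kK.$$
\end{lemma}

\begin{proof}
The matrix $J+kI$ is invertible, hence so are $M$ and $X$. Since $MJ=JM=3J$, we have $MX=M(J+kI)M^{-1}=J+kI$.
\end{proof}

In particular, two blocks never have the same three points, and two points never lie in the same three blocks.

Consider a negative Lehman system. Its order is $n=3\alpha+1$, where $\alpha$ is the common size of the sets $X(v)$. For each block $K$, put
$$S_K=\{v : K\in X(v)\}.$$
By Lemma \ref{dual}, this set is disjoint from $K$ and has exactly one point in every other block. Counting incidences gives $|S_K|=\alpha$. By \eqref{def}, the three sets $S_K$ with $v\in K$ partition the points other than $v$.

The {\em point graph} of the system has the points as vertices, two of them being adjacent when they lie in a common block.

\begin{lemma}\label{graph}
The point graph of a negative Lehman system of order $3\alpha+1$, $\alpha\geq2$, is $(\alpha,3)$-partitionable. Its triangles are the blocks, and its stable sets of size $\alpha$ are the sets $S_K$.
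\end{lemma}

\begin{proof}
The blocks are triangles and the sets $S_K$ are stable, so the partitions described above prove the first assertion.

Let $T$ be a triangle. It has at most one point in each $S_K$, so the three sets $X(v)$, $v\in T$, are disjoint. They contain $n-1$ blocks in all, hence their sum is $\one-K$ for some $K$. Since $X$ is invertible, Lemma \ref{dual} gives $T=K$.

Likewise, a stable set of size $\alpha$ has exactly one point in each of $n-1$ blocks, and is disjoint from the remaining block $K$. Since $M$ is invertible, it is equal to $S_K$.
\end{proof}

Thus a critical clique of the point graph is a block meeting only four other blocks. A critical clique of the complement is a set $S_K$ meeting only $2\alpha-2$ of the other sets $S_L$. We now relate both notions to squares.

\begin{lemma}\label{five}
In a sparse Lehman system, each block meets at least five other blocks.
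\end{lemma}

\begin{proof}
Each of the three points of a block $K$ lies in two other blocks. In the resulting list of six blocks, none appears three times. A block that appears twice forms a square with $K$, so there is at most one such block.
\end{proof}

\begin{lemma}\label{pairs}
In a negative Lehman system with $\alpha\geq 2$, suppose that $S_K$ meets at most $2\alpha-2$ of the other sets $S_L$. Then the points outside $S_K\cup K$ can be partitioned into pairs, each of which is contained in two blocks.
\end{lemma}

\begin{proof}
Each block other than $K$ has exactly two points outside $S_K$. We view these $3\alpha$ blocks as the edges of a multigraph $H$ on the $2\alpha+1$ points outside $S_K$. Let $\cL$ be the set of blocks $L$ with $S_L\cap S_K=\emptyset$. By hypothesis, $|\cL|\geq\alpha+2$.

For $L\in\cL$, the set $S_L$ consists of vertices of $H$. It contains no end of the edge $L$, and exactly one end of every other edge. Fix $L_0\in\cL$. For $L\in\cL\setminus\{L_0\}$, the edges leaving the symmetric difference $S_L\mathbin{\triangle}S_{L_0}$ are therefore exactly $L$ and $L_0$. It follows that these $|\cL|-1$ sets, together with the set of all vertices, are linearly independent modulo $2$, and that each is a union of components of $H-\cL$. Hence the number $c$ of these components satisfies $c\geq|\cL|$.

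A vertex $v\notin K$ is not isolated in $H-\cL$. Indeed, the three sets $S_L$ with $v\in L$ cover all points but $v$, so one of them meets $S_K$. Thus at most three components are single vertices, and
$$2\alpha+1\geq 2c-3\geq 2|\cL|-3\geq 2\alpha+1.$$
Equality holds throughout. So $|\cL|=\alpha+2$, the three points of $K$ are isolated, and the other $\alpha-1$ components have two vertices each. These components contain $3\alpha-|\cL|=2(\alpha-1)$ edges. None contains three edges, since two points never lie in the same three blocks. Hence each contains two.
\end{proof}

\section{Graphs without critical cliques}\label{construction}

Let $N$ be a positive integer with $N\equiv16\pmod{24}$, so that $8$ divides $N$ and $N\equiv1\pmod 3$. All subscripts are taken in $\Z/N\Z$. Let
$$\Omega=\{i\in\Z/N\Z : i\equiv 0 \text{ or } 2 \pmod 8\}.$$

We define a system $\cR_N$. It has the {\em old points} $v_j$, for $j\in\Z/N\Z$, and the {\em new points} $a_i,b_i,c_i,d_i,e_i,f_i$, for $i\in\Omega$. To obtain its blocks, start from the $N$ blocks
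$$V_j=\{v_{j-1},v_j,v_{j+1}\}.$$
For each $i\in\Omega$, replace $v_i$ by $a_i$ in $V_{i+1}$, and replace $v_{i+5}$ by $f_i$ in $V_{i+4}$, so that
$$V_{i+1}=\{a_i,v_{i+1},v_{i+2}\},\qquad V_{i+4}=\{v_{i+3},v_{i+4},f_i\}.$$
The modified blocks have subscripts $1,3,4,6$ modulo $8$, and none is modified twice. Finally, for each $i\in\Omega$, add the six blocks
\begin{align*}
A_i&=\{v_i,b_i,c_i\}, & B_i&=\{a_i,b_i,c_i\}, & C_i&=\{d_{i-8},b_i,d_i\},\\
D_i&=\{a_i,e_i,f_i\}, & E_i&=\{d_i,e_i,f_i\}, & F_i&=\{v_{i+5},e_i,c_{i+8}\}.
\end{align*}

Each old point still lies in three blocks, since $A_i$ takes the place of $V_{i+1}$ at $v_i$, and $F_i$ takes the place of $V_{i+4}$ at $v_{i+5}$. The blocks containing the new points are as follows:
\begin{equation}\label{stars}
\begin{aligned}
a_i&:\ V_{i+1},\,B_i,\,D_i; &\qquad d_i&:\ C_i,\,C_{i+8},\,E_i;\\
b_i&:\ A_i,\,B_i,\,C_i; & e_i&:\ D_i,\,E_i,\,F_i;\\
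c_i&:\ A_i,\,B_i,\,F_{i-8}; & f_i&:\ D_i,\,E_i,\,V_{i+4}.
\end{aligned}
\end{equation}
Hence $\cR_N$ is a system, of order $N+6|\Omega|=5N/2$.

\begin{theorem}\label{main}
Let $N=16+24m$ and $\alpha=13+20m$, where $m\geq0$.
\begin{enumerate}
\item $\cR_N$ is a negative Lehman system, so its point graph $\Gamma_N$ is $(\alpha,3)$-partitionable.
\item $\cR_N$ is sparse, and neither $\Gamma_N$ nor its complement has a critical clique.
\end{enumerate}
\end{theorem}

Every graph generated by the recursion of Boros, Gurvich and Hougardy has a critical clique \cite{BGH}. We deduce the following.

\begin{corollary}
Infinitely many partitionable graphs with $\omega=3$, one of which has $40$ vertices, are not generated by this recursion. This remains true if complementation is allowed between the steps, and if finitely many starting graphs are added.
\end{corollary}

The definition of $\cR_N$ may be read in the following way. The points $a_i,b_i,c_i$ and the blocks $A_i,B_i,C_i$ form a ladder with rungs $c_iA_i$, $b_iB_i$, $a_iC_i$, of which the last is missing. Similarly, the other six form a ladder with rungs $f_iD_i$, $e_iE_i$, $d_iF_i$, of which the last is missing. As in \cite{BGH,MPR}, each ladder replaces two edges. Here one of them is an edge of the circulant, and the other is the missing rung of the preceding ladder.

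\section{Some preliminary results}

For $t\in\Z/N\Z$, let $h^t=(h^t_j)$ be the characteristic vector of the set $\{t+2,t+5,\ldots,t+N-2\}$. The intervals of length $3$ centred at the elements of this set partition $\Z/N\Z\setminus\{t\}$, so that
\begin{equation}\label{circulant}
h^t_{j-1}+h^t_j+h^t_{j+1}=
\begin{cases}
0, & \text{if $j=t$};\\
1, & \text{otherwise}.
\end{cases}
\end{equation}
This classical identity \cite{CGPW} gives the inverse of the circulant with three consecutive ones. Up to the order of the columns, it is also a case of the inversion formula for Christoffel matrices \cite[Corollary 4.1]{RS}.

Call {\em progression} a subset $\{s,s+3,\ldots,s+3\ell\}$ of $\Z/N\Z$ with $0\leq 3\ell<N$. The support of $h^t$ is a progression.

\begin{lemma}\label{arith}
\leavevmode
\begin{enumerate}
\item For an integer $\delta$ with $|\delta|<N$, one has $h^t_{t+\delta}=1$ if and only if $|\delta|\equiv2\pmod3$.
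\item Two elements of a progression never differ by $5$ or by $8$.
\item For $t=5$ and for $t=8$, the vector $\one-h^0-h^t$ is the characteristic vector of the union of the two progressions
$$\{1,4,\ldots,t-1\}\quad\text{and}\quad\{t+1,t+4,\ldots,N-1\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{2,5,\ldots,N-2\}$ is invariant under $j\mapsto N-j$, which gives (1). None of the integers $5$, $8$, $5-N$, $8-N$ is divisible by $3$, which gives (2). For (3), let $0\leq j<N$ and take congruences modulo $3$. By (1), we have $h^0_j=1$ exactly when $j\equiv2$. Moreover $h^t_j=1$ exactly when either $j<t$ and $j\equiv0$, or $j>t$ and $j\equiv1$.
\end{proof}

With each integer vector $h=(h_j)_{j\in\Z/N\Z}$ we associate the following combination of blocks of $\cR_N$:
\begin{multline*}
\Phi(h)=\sum_j h_jV_j+\sum_{i\in\Omega}\bigl(h_{i+1}A_i+h_{i-4}(C_i+D_i)+h_{i+4}F_i\bigr)\\
+\sum_{i\in\Omega}\bigl((1-h_{i-4}-h_{i+1})B_i+(1-h_{i-4}-h_{i+4})E_i\bigr).
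\end{multline*}

\begin{lemma}\label{extension}
In $\partial\Phi(h)$, the coefficient of $v_j$ is $h_{j-1}+h_j+h_{j+1}$, and the coefficient of each new point is $1$. Moreover
$$\Phi(\one-h-h')=\one-\Phi(h)-\Phi(h').$$
\end{lemma}

\begin{proof}
The blocks $A_i$ and $F_i$ have the same coefficients as $V_{i+1}$ and $V_{i+4}$ respectively. This proves the assertion on old points. By \eqref{stars}, the three blocks containing any one of $a_i,b_i,c_i$ have the coefficients $h_{i-4}$, $h_{i+1}$ and $1-h_{i-4}-h_{i+1}$. Those containing any one of $d_i,e_i,f_i$ have the coefficients $h_{i-4}$, $h_{i+4}$ and $1-h_{i-4}-h_{i+4}$. In both cases the sum is $1$. The last formula follows by comparing the coefficients of each block.
\end{proof}

The next lemma will allow us to move the uncovered point from an old point to a new one. For $i\in\Omega$, put
$$T_i=C_i-B_i+D_i-E_i.$$

\begin{lemma}\label{differences}
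For $i\in\Omega$, one has
\begin{align*}
\partial(A_i-B_i)&=v_i-a_i, & \partial T_{i+8}&=d_i-c_{i+8},\\
\partial(D_i-E_i)&=a_i-d_i, & \partial(F_i-E_i+T_{i+8})&=v_{i+5}-f_i.
\end{align*}
\end{lemma}

\begin{proof}
The two formulas on the left are read off from the blocks. Those on the right then follow from
\begin{align*}
\partial(C_i-B_i)&=d_{i-8}+d_i-a_i-c_i,\\
\partial(F_i-E_i)&=v_{i+5}+c_{i+8}-d_i-f_i.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}, first part}

It is enough to find, for each point $v$, an integer combination $X(v)$ of blocks with nonnegative coefficients such that $\partial X(v)=\one-v$. Indeed, this equation then forces each coefficient to be $0$ or $1$.

\medskip\noindent{\it Case 1: the old points.}
Put $X(v_t)=\Phi(h^t)$. By \eqref{circulant} and Lemma \ref{extension}, we have $\partial X(v_t)=\one-v_t$. Only the coefficients of the $B_i$ and $E_i$ could be negative, and Lemma \ref{arith} (2) shows that they are not.

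\medskip

For the remaining cases, fix $i\in\Omega$. We treat the six points $a_i$, $d_i$, $c_{i+8}$, $f_i$, $b_{i+8}$, $e_i$; as $i$ varies, these are all the new points. To lighten the notation, subtract $i$ from every subscript and from every element of $\Omega$, so that $i$ becomes $0$. The elements of $\Omega$ are still even.

\medskip\noindent{\it Case 2: the points $a_0,d_0,c_8,f_0$.}
Put
\begin{align*}
X(a_0)&=X(v_0)+A_0-B_0,\\
X(d_0)&=X(v_0)+A_0-B_0+D_0-E_0,\\
X(c_8)&=X(v_0)+A_0-B_0+D_0-E_0+T_8,\\
X(f_0)&=X(v_5)+F_0-E_0+T_8.
\end{align*}
By Lemma \ref{differences}, these have the required images under $\partial$. In each line, the blocks that are subtracted are distinct, and are among $B_0,E_0,B_8,E_8$. The coefficients of these four blocks in $\Phi(h)$ are
$$1-h_{-4}-h_1,\quad 1-h_{-4}-h_4,\quad 1-h_4-h_9,\quad 1-h_4-h_{12}.$$
By Lemma \ref{arith} (1), both $h^0$ and $h^5$ vanish at $-4,1,4,9,12$. So the four blocks have coefficient $1$ in $X(v_0)$ and in $X(v_5)$, and the four combinations are nonnegative.

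\medskip\noindent{\it Case 3: the points $b_8,e_0$.}
Put
\begin{align*}
X(b_8)&=\one-B_8-X(a_8)-X(c_8),\\
X(e_0)&=\one-E_0-X(d_0)-X(f_0),
\end{align*}
where $X(a_8)=X(v_8)+A_8-B_8$, as in Case 2. Since $\partial\one=3\cdot\one$, $B_8=\{a_8,b_8,c_8\}$ and $E_0=\{d_0,e_0,f_0\}$, the images under $\partial$ are $\one-b_8$ and $\one-e_0$.

Let $g^t=\one-h^0-h^t$ and $W=B_0+E_0+B_8+E_8$. Substituting the formulas of Case 2 and using Lemma \ref{extension}, we obtain
\begin{equation}\label{last}
\begin{aligned}
X(b_8)&=\Phi(g^8)+W-(A_0+D_0+C_8+D_8)-A_8,\\
X(e_0)&=\Phi(g^5)+W-(A_0+D_0+C_8+D_8)-F_0.
\end{aligned}
\end{equation}
Let $g$ be $g^5$ or $g^8$; it is the $0,1$-vector described in Lemma \ref{arith} (3).

We claim that $\Phi(g)+W$ is nonnegative. A negative coefficient of $\Phi(g)$ is equal to $-1$. It occurs either at a block $B_j$ with $g_{j-4}=g_{j+1}=1$, or at a block $E_j$ with $g_{j-4}=g_{j+4}=1$. By Lemma \ref{arith} (2), the two subscripts of $g$ in question lie in different progressions, so one of them belongs to $\{1,4,7\}$. Since $j$ and $N$ are even, the possibilities are $j-4=4$, $j+4=4$, and, for the block $B_j$, also $j+1=1$ and $j+1=7$. The last one is excluded, because $g_2=0$. Hence $j=0$ or $j=8$, which proves the claim.

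Finally, the blocks $A_0,D_0,C_8,D_8,A_8,F_0$ subtracted in \eqref{last} have in $\Phi(g)$ the respective coefficients
$$g_1,\quad g_{N-4},\quad g_4,\quad g_4,\quad g_9,\quad g_4.$$
All are equal to $1$, by Lemma \ref{arith} (3). Thus $X(b_8)$ and $X(e_0)$ are nonnegative.

\medskip

Hence $\cR_N$ is a negative Lehman system. Its order is $5N/2=3\alpha+1$, and Lemma \ref{graph} completes the proof of the first part.

\section{Proof of Theorem \ref{main}, second part}

We list the squares of $\cR_N$. By \eqref{stars}, those containing a new point are
$$\{b_i,c_i;A_i,B_i\}\quad\text{and}\quad\{e_i,f_i;D_i,E_i\},$$
together with $\{d_i,d_{i+8};C_i,C_{i+8}\}$ when $d_{i-8}=d_{i+8}$, that is, when $N=16$. In particular, $a_i$ lies in no square.

Only the blocks $V_j$ contain more than one old point. So any other square is of the form $\{v_j,v_{j+1};V_j,V_{j+1}\}$. If $j\in\Omega$, then $v_j$ was removed from $V_{j+1}$. If $j-4\in\Omega$, then $v_{j+1}$ was removed from $V_j$. Hence $j$ must be odd. The squares that we have listed are pairwise disjoint, so $\cR_N$ is sparse. By Lemmas \ref{graph} and \ref{five}, the graph $\Gamma_N$ has no critical clique.

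Suppose now that $S_K$ is a critical clique of the complement. The new points in any one block have subscripts that are congruent modulo $8$. We may therefore choose $r\in\{0,2\}$ such that $K$ contains no new point with subscript congruent to $r$.

Let $i\equiv r\pmod 8$. As $S_K$ is stable, one of $e_i,f_i$ lies outside $S_K\cup K$. By our list of squares, its partner in Lemma \ref{pairs} is the other one, so neither of them is in $S_K$. Since $E_i\neq K$, the set $S_K$ meets $E_i$, and hence $d_i\in S_K$. Thus $S_K$ contains both $d_r$ and $d_{r+8}$. These two points lie in the block $C_{r+8}$, a contradiction. This proves the theorem.

\section{Example}\label{example}

Let $N=16$, so that $\Omega=\{0,2,8,10\}$. The $40$ triangles of $\Gamma_{16}$ are the following twenty, and those obtained from them by adding $8$ to all subscripts, modulo $16$.
$$
\begin{array}{llll}
V_0: v_{15}v_0v_1 & V_5: v_4v_5v_6 & C_0: d_8b_0d_0 & B_2: a_2b_2c_2\\
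V_1: a_0v_1v_2 & V_6: v_5v_6f_2 & D_0: a_0e_0f_0 & C_2: d_{10}b_2d_2\\
V_2: v_1v_2v_3 & V_7: v_6v_7v_8 & E_0: d_0e_0f_0 & D_2: a_2e_2f_2\\
V_3: a_2v_3v_4 & A_0: v_0b_0c_0 & F_0: v_5e_0c_8 & E_2: d_2e_2f_2\\
V_4: v_3v_4f_0 & B_0: a_0b_0c_0 & A_2: v_2b_2c_2 & F_2: v_7e_2c_{10}
\end{array}
$$
For one point $v$ of each kind, the next table shows the partition $X(v)$ of the other $39$ points into $13$ triangles that is produced by the proof.
$$
\begin{array}{c|l|l}
v & \text{the $j$ with $V_j\in X(v)$} & \text{the other blocks of $X(v)$}\\
\hline
v_0 & 2,5,8,11,14 & B_0,E_0,B_8,E_8,C_2,D_2,A_{10},F_{10}\\
a_0 & 2,5,8,11,14 & A_0,E_0,B_8,E_8,C_2,D_2,A_{10},F_{10}\\
d_0 & 2,5,8,11,14 & A_0,D_0,B_8,E_8,C_2,D_2,A_{10},F_{10}\\
c_8 & 2,5,8,11,14 & A_0,D_0,C_8,D_8,C_2,D_2,A_{10},F_{10}\\
f_0 & 0,3,7,10,13 & B_0,F_0,C_8,D_8,A_2,E_2,B_{10},E_{10}\\
b_8 & 1,4,7,9,12,15 & C_0,F_0,F_8,B_2,E_2,B_{10},E_{10}\\
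e_0 & 1,4,6,9,12,15 & C_0,A_8,F_8,B_2,F_2,C_{10},D_{10}
\end{array}
$$
Each of the four triangles $F_i$ meets six other triangles, and each of the remaining $36$ meets five.

\part{Gluing Lehman matrices}

\section{The negative case}\label{gluing}

Let $\cG$ and $\cH$ be disjoint negative Lehman systems, viewed as bipartite graphs. Choose a square $\{u,w;L,R\}$ of $\cG$ and an edge $xK$ of $\cH$, and write $K=\{x,y,z\}$. By Lemma \ref{dual}, the sets $X(x),X(y),X(z)$ partition the blocks of $\cH$ other than $K$. The two other blocks containing $x$ are not in $X(x)$, and they are not disjoint. So one of them, say $K_y$, is in $X(y)$, and the other, $K_z$, is in $X(z)$.

Delete the edges $wL$ and $uR$ from $\cG$, delete the vertices $x$ and $K$ from $\cH$, and add the four edges
$$yL,\quad wK_y,\quad zR,\quad uK_z.$$
We denote the resulting system by $\cG\cdot\cH$. As a graph, it is a dot product in the sense of \cite{I}.

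\begin{proposition}\label{dot}
\leavevmode
\begin{enumerate}
\item If $\cG$ and $\cH$ have orders $3\alpha+1$ and $3\beta+1$, then $\cG\cdot\cH$ is a negative Lehman system of order $3(\alpha+\beta)+1$.
\item If the edge $xK$ lies in no square of $\cH$, then none of the four added edges lies in a square of $\cG\cdot\cH$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof, $X$ refers to the original systems.

(1) Let $v$ be a point of $\cG$. The set $X(v)$ contains at most one of $L,R$. If it contains neither, take $X(v)\cup X(x)$. If it contains $L$, take $X(v)\cup X(y)$. In this case $L$ now covers $y$ instead of $w$, while $X(y)$ omits $y$ and covers $w$ instead of $x$. If it contains $R$, take $X(v)\cup X(z)$. Each time we obtain a partition of the points of $\cG\cdot\cH$ other than $v$.

Now let $v\neq x$ be a point of $\cH$. The set $X(v)$ contains exactly one of $K_y,K_z,K$. If it contains $K_y$, which now covers $w$, take $X(v)\cup X(w)$; note that $X(w)$ contains neither $L$ nor $R$. If it contains $K_z$, take $X(v)\cup X(u)$.

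Suppose that it contains $K$. By Lemma \ref{dual}, the sets $X(u)$ and $X(w)$ are disjoint. The set $Y$ of the remaining blocks of $\cG$ contains $L$ and $R$, and satisfies $\partial Y=\one+u+w$ in $\cG$. In $\cG\cdot\cH$ it is therefore a partition of the points of $\cG$ together with $y$ and $z$. We take $(X(v)\setminus\{K\})\cup Y$.

(2) The added edges are pairwise disjoint, and they are the only edges between the two sides. So a square containing one of them contains two, together with one edge on each side. The edge on the side of $\cH$ joins one of $y,z$ to one of $K_y,K_z$. With $x$ and $K$, it forms a square of $\cH$ through $xK$.
\end{proof}

\section{Consequences}

\begin{lemma}\label{step}
Suppose that there is a sparse negative Lehman system of order $3\alpha+1$ having at least one square. Then the same holds with $\alpha$ replaced by $\alpha+13$, and with $\alpha$ replaced by $\alpha+14$.
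\end{lemma}

\begin{proof}
Let $\cG$ be such a system. Whenever we glue $\cR_{16}$, we use an edge at $a_0$, which lies in no square. By Proposition \ref{dot}, each square of $\cG\cdot\cR_{16}$ is a square of $\cG$ or of $\cR_{16}$, so this system is sparse. At most one square of $\cR_{16}$ is destroyed, so some square remains. This gives $\alpha+13$.

Let $\mathcal C$ be the system whose blocks are the four triples of $\{x,y,z,t\}$. It is a negative Lehman system of order $4$, in which $X(v)$ consists of the block $K_v$ that omits $v$. The product $\cG\cdot\mathcal C$, with $K=K_t$, is a ladder insertion as in \cite{BGH,MPR}. It replaces the square $\{u,w;L,R\}$ by a ladder with the five successive rungs
$$uL,\quad yK_z,\quad tK_x,\quad zK_y,\quad wR.$$
The squares of $\cG\cdot\mathcal C$ are the four squares of this ladder and the other squares of $\cG$.

Now glue $\cR_{16}$ at the square $\{y,t;K_x,K_z\}$, deleting the rungs $yK_z$ and $tK_x$. Of the four squares of the ladder, only $\{z,w;K_y,R\}$ remains. By Proposition \ref{dot}, the result is a sparse negative Lehman system, and this gives $\alpha+14$.
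\end{proof}

\begin{theorem}\label{all}
For every $\alpha\geq91$ there is an $(\alpha,3)$-partitionable graph with no critical clique.
\end{theorem}

\begin{proof}
Start from $\cR_{16+24m}$ and apply Lemma \ref{step} a total of $\ell$ times. We obtain sparse negative Lehman systems with
$$\alpha=13(\ell+1)+20m+j,\qquad 0\leq j\leq\ell.$$
The choices $(\ell,m)=(6,0),(5,1),(7,0)$ give the intervals $[91,97]$, $[98,103]$ and $[104,111]$. Increasing $m$ gives all larger integers. We conclude by Lemmas \ref{graph} and \ref{five}.
\end{proof}

\section{The positive case}\label{positive}

We recall the relevant properties of the two constructions of \cite{MPR}. The result of a ladder insertion contains a ladder with three rungs, so it is not sparse. The result of a biclique expansion, in the cubic case, has a partition of its points and blocks into squares.

\begin{theorem}\label{plus}
For every $m\geq1$ there is a sparse positive Lehman system of order $14+12m$ in which some point lies in no square. Such a system is the result neither of a ladder insertion nor of a biclique expansion.
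\end{theorem}

It is noted in \cite{MPR} that every positive system can be reached from a biclique expansion if ladders may afterwards be removed. The theorem concerns only the two operations that increase the order.

\begin{lemma}\label{square}
Consider a square of a positive Lehman system, with points $q,q'$. Let $R$ and $R'$ be the blocks outside the square that contain $q$ and $q'$ respectively. Then $X(q)$ and $X(q')$ are disjoint, and the blocks of the square may be named $Q,Q'$ in such a way that
$$Q,R\in X(q)\quad\text{and}\quad Q',R'\in X(q').$$
The set $Y$ of the blocks in neither $X(q)$ nor $X(q')$ is a partition of the points other than $q,q'$.
\end{lemma}

\begin{proof}
The set $X(q)$ covers $q$ twice and $q'$ once. So it contains $R$ and exactly one block of the square, which we name $Q$. Likewise $X(q')$ contains $R'$ and exactly one block of the square. By Lemma \ref{dual} applied to $Q'$, no block other than $Q'$ lies in both sets. Since $Q'\notin X(q)$, they are disjoint, and thus $Q'\in X(q')$. Finally, $\partial Y=3\cdot\one-(\one+q)-(\one+q')=\one-q-q'$.
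\end{proof}

\begin{proposition}\label{dotplus}
Let $\cG_1$ and $\cG_2$ be sparse positive Lehman systems of orders $n_1$ and $n_2$, each with a chosen square. Then there is a sparse positive Lehman system of order $n_1+n_2-2$ whose squares are the other squares of $\cG_1$ and $\cG_2$, and in which some point lies in no square.
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{square}, with subscripts $1$ and $2$, and $X$ refers to the original systems. Let $p$ and $p'$ be the third points of $Q_2$ and $Q_2'$. Delete the edges $q_1Q_1$ and $q_1'Q_1'$ from $\cG_1$, delete the four vertices of the chosen square from $\cG_2$, and add the edges
$$pQ_1,\quad q_1R_2,\quad p'Q_1',\quad q_1'R_2'.$$
This gives a system of order $n_1+n_2-2$. For each of its points $v$, we need a set of blocks covering $v$ twice and every other point once.

Let $v$ be a point of $\cG_1$. The set $X(v)$ contains at most one of $Q_1,Q_1'$. If it contains neither, take $X(v)\cup Y_2$. If it contains $Q_1$, take
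$$X(v)\cup(X(q_2)\setminus\{Q_2\}).$$
Indeed, $Q_1$ now covers $p$ instead of $q_1$, while the second set covers $q_1$ and each remaining point of $\cG_2$ other than $p$ exactly once. The case of $Q_1'$ is symmetric.

Let $v$ be a remaining point of $\cG_2$. Since $X(v)$ covers $q_2$ and $q_2'$ once each, its intersection with $\{Q_2,Q_2',R_2,R_2'\}$ is $\{R_2,R_2'\}$, $\{Q_2\}$ or $\{Q_2'\}$. In the first case take $X(v)\cup Y_1$. In the second, take
$$(X(v)\setminus\{Q_2\})\cup X(q_1);$$
here $X(q_1)$ now covers $p$ and each point of $\cG_1$ exactly once. The third case is symmetric. Hence the new system is a positive Lehman system.

The four added edges are pairwise disjoint. As in Proposition \ref{dot}, a square through one of them would require an edge of $\cG_2$ between $\{p,p'\}$ and $\{R_2,R_2'\}$. Such an edge would lie in a second square meeting the chosen one, which is impossible since $\cG_2$ is sparse. So the squares are as stated. They are pairwise disjoint, and none of them contains $q_1$, since $\cG_1$ is sparse.
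\end{proof}

\begin{proof}[Proof of Theorem \ref{plus}]
We use the system $\mathcal P$ of order $14$ found in \cite[Figure 5]{MPR}. Its points are $x_i,y_i$, for $i\in\Z/7\Z$, and its blocks are
$$U_i=\{x_i,y_i,x_{i+1}\},\qquad W_i=\{x_i,y_i,y_{i+2}\}.$$
It is a positive Lehman system, as is shown by the sets
$$X(x_0)=\{W_0,U_1,W_3,U_4,U_6\},\quad X(y_0)=\{U_0,W_2,U_3,W_5,W_6\}$$
and their translates. Its squares are the seven sets $\{x_i,y_i;U_i,W_i\}$, so it is sparse.

Starting from $\mathcal P$, apply Proposition \ref{dotplus} a total of $m$ times, each time with a new copy of $\mathcal P$. Each step increases the order by $12$ and the number of squares by $5$, so a square is always available for the next step.
\end{proof}

\section{Open questions}

We do not know whether $40$ is the least order of a partitionable graph with $\omega=3$ and no critical clique. Also, every system in this article has a square. We do not know whether there is a cubic Lehman matrix with $k=\pm1$ that has none.

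\end{document}
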